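\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\newcommand{\imax}{\underline{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fy}{\mathfrak{y}}

\title[A Criterion for the Stability of Analytic Germs]{A Criterion for the Stability of Analytic Germs under Ultradifferentiable Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a real-analytic function germ, $I$ an ideal of analytic germs, and $Y$ a germ of closed subset of $\R^n$. We perturb $f$ by combinations of elements of $I$ whose coefficients are flat on $Y$ and belong to a Denjoy-Carleman class. We give a necessary and sufficient condition for all such perturbations to be absorbed by diffeomorphisms of a second Denjoy-Carleman class. The condition compares the distance to $Y$ with the distances to finitely many complex analytic sets attached to $f$ and $I$. Neither moderate growth nor strong non-quasianalyticity is assumed. This sharpens and extends a sufficient condition due to Thilliez. We also answer his question on hypersurfaces containing a given analytic set, and obtain the corresponding criterion in the $C^\infty$ category.
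\end{abstract}

\maketitle

\section*{Introduction}

A smooth function germ $f$ at the origin of $\R^n$ is \emph{infinitely determined} when each flat perturbation of $f$ can be absorbed by a smooth change of coordinates. For analytic $f$, this happens exactly when $f$ has no real critical point near the origin, except possibly the origin itself; see \cite{Wall}. If the perturbation is ultradifferentiable, one may ask how regular the change of coordinates can be. Thilliez \cite{T99} found that some regularity is generally lost, and related the loss to the complex critical points of $f$.

The question can be put as follows. Let $I$ be an ideal of real-analytic germs and $Y$ a germ of closed set containing $0$. Write $\imax^\infty_{Y,M}$ for the germs of the Denjoy-Carleman class defined by a sequence $M$ that are flat on $Y$, and $\mathcal{R}_N$ for the germs of diffeomorphisms of the class defined by $N$. When does one have
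\begin{equation}\label{deter}
f+I\,\imax^\infty_{Y,M}\subset f\circ\mathcal{R}_N\ ?
\end{equation}

The most general answer known to us is theorem 2 of \cite{T07}. There, $\psi$ is an analytic map germ, $I=\int\langle\psi\rangle$ consists of the germs that lie in $\langle\psi\rangle$ together with their first derivatives, $f$ belongs to $I$, and $M$ has moderate growth. Let $\mathcal{K}_f$ be the zeroth Fitting ideal of $\langle\psi\rangle/\langle\nabla f\rangle$. Suppose that the complex zero set $Z_g$ of some $g\in\mathcal{K}_f$ satisfies $\dist(x,Z_g)\geq\theta(\dist(x,Y))$ for real $x$, with $\theta$ a suitable function. Then \eqref{deter} holds for a sequence $N=M^{(\theta)}$, which is $M^s$ when $\theta(t)=ct^s$.

This condition is only sufficient, and it depends on the choice of $g$. The paper \cite{T07} ends with a geometric problem, a positive solution of which would allow $Z_g$ to be replaced by the complex zero set $\Delta_f$ of $\mathcal{K}_f$. Necessary and sufficient conditions are known for the linear problem of dividing flat functions by a single function \cite{T13}. They are also known for the $C^\infty$ analogue of \eqref{deter}, with $f$ merely smooth, under hypotheses on $\psi$ and for diffeomorphisms that preserve the zero set of $\psi$ outside $Y$ \cite{T06}.

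We give here a necessary and sufficient condition for \eqref{deter}, for arbitrary $f$, $I$ and $Y$, and for the full group $\mathcal{R}_N$. Let $u_1,\ldots,u_p$ generate $I$. The condition involves the set $\Sigma$ of complex points at which the unfolding $f+\sum y_iu_i$ is not locally trivial. In the Gevrey case $M_j=j!^\alpha$, $N_j=j!^\beta$ with $\beta\geq\alpha$, it reads
\begin{equation}\label{gevrey}
\dist(x,\Sigma)\geq c\,\dist(x,Y)^{\beta/\alpha}\quad\text{for real }x\text{ near }0.
\end{equation}
The general statement, theorem \ref{main}, covers log-convex non-quasianalytic classes that are stable under derivation. It uses the subsets $\Sigma_r$ of $\Sigma$ where triviality fails at order $r$. Theorem \ref{smooth} is its $C^\infty$ counterpart.

The criterion shows that the loss predicted by \cite{T07} can be too large for two separate reasons. First, $\Sigma$ can be much smaller than $\Delta_f$. For $f(x)=x_1^2(x_1+x_2^2+x_3^{2d})$, $\psi=x_1$ and $Y=\{0\}$, one obtains at best $\beta=d\alpha$ from \cite{T07}, whereas $\beta=\alpha$ is possible. Second, $M^s$ need not be optimal outside the Gevrey scale, even when $s$ is the exact \L ojasiewicz exponent. For $M_j=\prod_{i\leq j}\log^\alpha(e+i)$, the best exponent in this scale is $\max(\alpha,s(\alpha-1))$ and not $s\alpha$. The criterion also detects nonlinear obstructions: regularity can be lost when $I=\langle\nabla f\rangle$, although the linearized equation is then solvable without loss.

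As in \cite{T07}, sufficiency is proved by dividing flat functions and applying Mather's homotopy method. The division relies on theorem \ref{hyper}, which solves the geometric problem of \cite{T07} affirmatively. For necessity, we place perturbations in a sequence of disjoint balls, a familiar device in the $C^\infty$ theory (see \cite{T06}). The difficulty is that the obstructions lie at complex points, and that the unknown diffeomorphism is free to move these points. We deal with it by a lower bound for distances in a complex jet space (proposition \ref{far}).

\section{Preliminaries and a Separation Result}

\subsection{Notation}
The ring of real-analytic germs at $0\in\R^n$ is denoted by $\mathcal{O}_n$. We identify such germs with their holomorphic extensions, and write $Z_g$ for the complex zero set of $g$. The letter $x$ denotes a real point in inequalities, and these are understood near the origin. Throughout, $Y$ is a germ of closed subset of $\R^n$ with $0\in Y$. The letters $c$, $C$ denote positive constants that may change from line to line.

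Subanalytic means definable in the o-minimal structure $\R_{\mathrm{an}}$. We use the following standard facts \cite{DM}: analytic curve selection, the inequality $\dim(\overline T\setminus T)<\dim T$, definable choice, uniform piecewise monotonicity in families, and Puiseux expansion of functions of one variable.

\subsection{Weight sequences and classes of germs}\label{weights}
A \emph{weight sequence} is an increasing sequence $M=(M_j)_{j\geq0}$ with $M_0=1$, whose quotients $\mu_j=M_j/M_{j-1}$ increase, and such that $M_{j+1}\leq C^{j+1}M_j$. It has \emph{moderate growth} if $M_{j+k}\leq C^{j+k}M_jM_k$; we do not assume this. The class $\mathcal{C}_{n,M}$ consists of the smooth germs $v$ with $|D^Jv|\leq C^{|J|+1}|J|!M_{|J|}$ on a neighborhood of $0$. These classes are stable under derivation, composition, inversion of diffeomorphisms, and flows of time-dependent vector fields \cite{K79,K80}. We write $\mathcal{R}$ for the group of germs of smooth diffeomorphisms of $(\R^n,0)$, $\mathcal{R}_M$ for those of class $\mathcal{C}_{n,M}$, and $\imax^\infty_Y$, $\imax^\infty_{Y,M}$ for the corresponding ideals of germs flat on $Y$.

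Put $h_M(t)=\inf_jt^jM_j$ for $t>0$, and $h_M(0)=0$. The bound on $M_{j+1}$ gives
\begin{equation}\label{shift}
h_M(t)\leq Ct\,h_M(Ct).
\end{equation}
The sequence $M$ is \emph{non-quasianalytic} if the sums $\tau_\ell=\sum_{j\geq\ell}1/(j\mu_j)$ are finite. In that case we set $H_M(0)=0$ and, for $t>0$,
\begin{equation*}
\ell(t)=\#\{\ell\geq1:\tau_\ell>t\},\qquad H_M(t)=e^{-\ell(t)}h_M(t).
\end{equation*}
The function $H_M$ is increasing, and $0<H_M(t)\leq h_M(t)\leq1$ for $t>0$.

\subsection{Flat functions and division}
The function $H_M$ gives the exact size of flat functions, up to dilation. The next lemma combines Bang's inequality \cite{Bang} with a classical construction of cutoff functions. See \cite{NSV} for Bang's method and for references to finer asymptotics under regularity assumptions.

\begin{lem}\label{flat}
Let $M$ be a non-quasianalytic weight sequence.

\textup{(a)} Every $v\in\imax^\infty_{Y,M}$ satisfies $|v(x)|\leq A\,H_M(A\dist(x,Y))$ for some $A>0$.

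\textup{(b)} For every $A>0$ there is $C>0$ with the following property. For each $d>0$, some smooth function $\chi$ supported in $B(0,d/2)$ is equal to $H_M(Ad)$ near $0$ and satisfies $|D^J\chi|\leq C^{|J|+1}|J|!M_{|J|}$ for all $J$.
\end{lem}

\begin{proof}
(a) Restrict $v$ to the segment joining $x$ to a nearest point of $Y$, and rescale. It is enough to show $|w(d)|\leq eH_M(ed)$ when $w\in C^\infty[0,d]$ is flat at $0$ and $|w^{(j)}|\leq j!M_j$.

Say that $t$ has property $P_q$ if $|w^{(j)}(t)|\leq e^{j-q}j!M_j$ for all $j$. Suppose that $t$ has $P_q$, with $q\geq1$, and that $0\leq h\leq1/(eq\mu_q)$. For $j<q$, Taylor's formula gives
\begin{equation*}
|w^{(j)}(t+h)|\leq\sum_{i=0}^{q-j}\frac{h^i}{i!}e^{j+i-q}(j+i)!M_{j+i}\leq e^{j-q}j!M_j\exp(ehq\mu_q).
\end{equation*}
Hence $t+h$ has $P_{q-1}$, the case $j\geq q$ being trivial. Since $0$ has every $P_q$, each $t<\tau_\ell/e$ has $P_{\ell-1}$. Thus all of $[0,d]$ has $P_{\ell-1}$ for $\ell=\ell(ed)$; this is trivial if $\ell=0$. Taylor's formula at $0$ now gives $|w(d)|\leq e^{1-\ell}(ed)^jM_j$ for every $j$.

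(b) Put $t=Ad$ and $\ell=\ell(t)$. Let $a_j=t/\ell$ for $1\leq j\leq\ell$ and $a_j=1/(j\mu_j)$ for $j>\ell$, so that $\sum a_j\leq2t$. Apply theorem 1.4.2 of \cite{Hor} to the decreasing rearrangement of the numbers $a_j/(5A)$, whose sum is less than $d/2$. We get a function $\chi_0$ supported in $B(0,d/2)$, equal to $1$ near $0$, whose derivatives of order $j$ are bounded by $C^j/(a_1\cdots a_j)$. Here $C$ depends only on $n$ and $A$. Now $H_M(t)/(a_1\cdots a_j)$ is at most $e^{-\ell}\ell^jM_j$ for $j\leq\ell$, and at most $e^{-\ell}(\ell^\ell/\ell!)\,j!M_j$ for $j>\ell$. Both bounds are at most $j!M_j$, so $\chi=H_M(t)\chi_0$ works.
\end{proof}

The following variant of the division argument of \cite{T07} requires a bound on the function only, and not on its derivatives.

\begin{lem}\label{divis}
Let $N$ be a weight sequence, and let $g\in\mathcal{O}_n$ be nonzero with $g(0)=0$. If $v\in\imax^\infty_{Y,N}$ satisfies $|v(x)|\leq Ch_N(C\dist(x,Z_g))$, then $v\in g\,\imax^\infty_{Y,N}$.
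\end{lem}

\begin{proof}
Let $\delta=\dist(x,Z_g)>0$. The \L ojasiewicz inequality and Cauchy's estimates give an integer $\nu$ with
\begin{equation}\label{inverse}
|D^J(1/g)(x)|\leq C^{|J|+1}|J|!\,\delta^{-|J|-\nu}.
\end{equation}
Let $T$ be the Taylor polynomial of $v$ at $x$ of degree $m-1$. On the real cube with center $x$ and half-side $\delta/\sqrt n$, both $v$ and $v-T$ are bounded by $C^{m+1}N_m\delta^m$. By Bernstein's inequality for polynomials, $T$ has a bound of the same form on the complex polydisc of radius $\delta/\sqrt n$. Therefore
\begin{equation*}
|D^Jv(x)|\leq C^{m+1}|J|!\,N_m\delta^{m-|J|}\quad\text{for }|J|<m.
\end{equation*}
Taking $m=|L|+\nu+1$ in the Leibniz formula, we get
\begin{equation*}
|D^L(v/g)(x)|\leq C^{|L|+1}|L|!\,N_{|L|+\nu+1}\,\delta\leq C^{|L|+1}|L|!\,N_{|L|}\,\delta.
\end{equation*}
By the Hestenes lemma, $v/g$ extends to an element of $\mathcal{C}_{n,N}$ that is flat on $Z_g\cap\R^n$. It is also flat on $Y\setminus Z_g$, because $v$ is.
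\end{proof}

\subsection{Hypersurfaces containing an analytic set}
The next theorem answers the problem stated at the end of \cite{T07}, where $\Delta\cap\R^n=\{0\}$ is assumed. The proof uses the equations of the linear projections of $\Delta$. The idea of considering them comes from work on \L ojasiewicz exponents and Chow ideals \cite{Cygan,Kollar}.

\begin{thm}\label{hyper}
Let $\Delta$ be a germ of proper complex analytic subset of $\C^n$ with $0\in\Delta$. There is a nonzero $g\in\mathcal{O}_n$ such that $\Delta\subset Z_g$ and
\begin{equation*}
\dist(x,Z_g)\geq c\,\dist(x,\Delta)\quad\text{for real }x\text{ near }0.
\end{equation*}
\end{thm}

\begin{proof}
By taking a product over the components, we may assume that $\Delta$ is irreducible, of dimension $d<n$. We fix a small compact subanalytic representative.

\begin{claim}
There is a holomorphic map germ $h=(h_1,\ldots,h_q)\not\equiv0$, vanishing on $\Delta$, such that $|\nabla h(z)|\dist(z,\Delta)\leq C|h(z)|$ for all complex $z$ near $0$.
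\end{claim}

Assume the claim. Let $x\notin\Delta$ be real and $\delta=\dist(x,\Delta)$. For $|z-x|\leq\delta/2$, Gronwall's lemma gives
\begin{equation*}
|h(z)-h(x)|\leq(e^{2C|z-x|/\delta}-1)|h(x)|.
\end{equation*}
So $h(x)\neq0$, since $h\not\equiv0$. Moreover $|h(z)-h(x)|\leq|h(x)|/4$ for $|z-x|\leq c\delta$. Put $g(z)=\sum_ih_i(z)\overline{h_i(\bar z)}$. This germ belongs to $\mathcal{O}_n$ and vanishes on $\Delta$. On the ball $|z-x|\leq c\delta$ it differs from $|h(x)|^2$ by at most $\frac9{16}|h(x)|^2$, so it has no zero there. The theorem follows.

To prove the claim, note first that a nonzero holomorphic germ $P$ with $P(0)=0$ satisfies
\begin{equation}\label{logder}
|\nabla P(z)|\dist(z,Z_P)\leq C|P(z)|.
\end{equation}
Indeed, apply the Weierstrass preparation theorem in $n$ independent directions. In each of them, the logarithmic derivative of $P$ is a bounded term plus boundedly many terms of modulus at most $1/\dist(z,Z_P)$.

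Let $\mathcal{L}$ be the space of linear maps $\C^n\to\C^{d+1}$. Choose a surjective $\pi_0\in\mathcal{L}$ such that $0$ is isolated in $\Delta\cap\ker\pi_0$. The map $(w,\pi)\mapsto(\pi w,\pi)$ is finite on $\Delta\times\mathcal{L}$ at $(0,\pi_0)$. Its image is therefore a hypersurface germ $\{Q=0\}$ in $\C^{d+1}\times\mathcal{L}$. For $\pi$ in a small ball $U$ about $\pi_0$, put $P_\pi(z)=Q(\pi z,\pi)$. The germ $P_\pi$ vanishes on $\Delta$. Its zeros $z$ satisfy $\pi z\in\pi(\Delta)$, so $P_\pi\not\equiv0$. Choose $h_i=P_{\pi_i}$, $1\leq i\leq q$, generating the ideal generated by all the germs $P_\pi$, $\pi\in U$.

If the claim fails for $h$, curve selection gives an analytic arc $\gamma$ with $\gamma(0)=0$ such that $|\nabla h(\gamma(t))|\dist(\gamma(t),\Delta)>0$ for $t>0$ and
\begin{equation}\label{badarc}
|h(\gamma(t))|=o\big(|\nabla h(\gamma(t))|\dist(\gamma(t),\Delta)\big).
\end{equation}
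The set of pairs $(t,[w-\gamma(t)])\in\R\times\mathbb{P}^{n-1}(\C)$, with $w\in\Delta$ and $t>0$ small, is subanalytic of dimension at most $2d+1$. Hence the compact set $T_0$ of its limit directions at $t=0$ has real dimension at most $2d$. Vanishing on a given complex line imposes $2d+2$ real conditions on $\pi$. So almost every $\pi\in U$ vanishes on no line of $T_0$. For such a $\pi$, compactness gives $|\pi(w-\gamma(t))|\geq c|w-\gamma(t)|$ for all $w\in\Delta$ and small $t>0$. Consequently
\begin{equation*}
\dist(\gamma(t),Z_{P_\pi})\geq c\,\dist(\gamma(t),\Delta).
\end{equation*}
Next write $\nabla P_\pi(\gamma(t))=\sum_{j\geq j_0}a_j(\pi)t^j$, where the $a_j$ are holomorphic on $U$ and $a_{j_0}\not\equiv0$. Then $|\nabla h(\gamma(t))|=O(t^{j_0})$. Choose $\pi$ as above with $a_{j_0}(\pi)\neq0$. By \eqref{logder}, we have along $\gamma$
\begin{equation*}
|\nabla h|\dist(\cdot,\Delta)\leq C|\nabla P_\pi|\dist(\cdot,Z_{P_\pi})\leq C|P_\pi|\leq C|h|.
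\end{equation*}
This contradicts \eqref{badarc}.
\end{proof}

\section{A Criterion for Infinite Determinacy}

\subsection{The unstable loci}\label{loci}
Fix $f\in\mathcal{O}_n$ and an ideal $I=\langle u_1,\ldots,u_p\rangle$ of $\mathcal{O}_n$. Put
\begin{equation*}
F(x,y)=f(x)+\sum_{i=1}^py_iu_i(x),\qquad\fa=\langle\nabla_xF\rangle,\qquad\fc=\fa+\langle u_1,\ldots,u_p\rangle,\qquad\fy=\langle y\rangle.
\end{equation*}
We use the same letters for these ideals of $\mathcal{O}_{n+p}$ and for the coherent sheaves that they generate near $0\in\C^{n+p}$. For $r\geq1$, define
\begin{align*}
\Sigma_r&=\{0\}\cup\{z\in\C^n:\fc\not\subset\fa+\fy^r\text{ at }(z,0)\},\\
\Sigma&=\{0\}\cup\{z\in\C^n:\fc\neq\fa\text{ at }(z,0)\}.
\end{align*}
By coherence, these are germs of complex analytic sets, and $\Sigma_1\subset\Sigma_2\subset\cdots\subset\Sigma$. The origin is included only for convenience. The equality $\fc=\fa$ is the usual infinitesimal criterion for the triviality of the unfolding $F$. The set $\Sigma_1$ records the linear obstruction $I\not\subset\langle\nabla f\rangle$.

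\begin{lem}\label{algebra}
\textup{(a)} The validity of $\fc\subset\fa+\fy^r$ at $(z,0)$ depends only on $f$ and on the ideal generated by the $u_i$ at $z$.

\textup{(b)} There is $r_0\geq1$ such that $\fc\cap\fy^{r_0+j}\subset\fy^{j+1}\fc$ in $\mathcal{O}_{n+p}$ for all $j\geq0$, and $\Sigma_r=\Sigma$ for $r\geq r_0$.

\textup{(c)} If $r\geq0$ and $z\notin\Sigma_{r+1}$, then $\fc\cap\fy^r\subset\fy^r\fa+\fy^{r+1}$ at $(z,0)$.
\end{lem}

\begin{proof}
(a) Let $u'_j=\sum_ia_{ji}u_i$ near $z$. The corresponding unfolding $F'$ is obtained from $F$ by the substitution $y_i=\sum_ja_{ji}(x)y'_j$, and
\begin{equation*}
\nabla_xF'=(\nabla_xF)(x,y)+\sum_{i,j}y'_ju_i\nabla a_{ji}.
\end{equation*}
If all $u_i$ lie in $\fa+\fy^r$, the right side is $(\Id+S)(\nabla_xF)(x,y)$ modulo $\langle y'\rangle^r$, with a matrix $S$ vanishing for $y'=0$. Hence all $u_i$, and so all $u'_j$, lie in $\langle\nabla_xF'\rangle+\langle y'\rangle^r$. The assertion follows by symmetry.

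(b) The inclusion is the Artin-Rees lemma. For $j=0$ it persists near the origin, by coherence. If $z\notin\Sigma_{r_0}$, we get $\fc=\fa+(\fc\cap\fy^{r_0})\subset\fa+\fy\fc$ at $(z,0)$. Nakayama's lemma gives $\fc=\fa$ there.

(c) Choose $\xi_i$ with $u_i-\xi_i\cdot\nabla_xF\in\fy^{r+1}$, and put $\delta_i=\partial/\partial y_i-\xi_i\cdot\nabla_x$. Then $\delta_iF\in\fy^{r+1}$. Differentiating in $x$ shows that $\delta_i\fa\subset\fa+\fy^{r+1}$. So $\delta_i$ maps $\fa+\fy^j$ into $\fa+\fy^{j-1}$ for $1\leq j\leq r+1$. Let $b\in\fc\cap\fy^r$, and write $b\equiv\sum_{|J|=r}b_J(x)y^J$ modulo $\fy^{r+1}$. Since $b\in\fa+\fy^{r+1}$, we have $\delta^Jb\in\fa+\fy$ for $|J|=r$. But $\delta^Jb\equiv J!\,b_J$ modulo $\fy$. Thus $b_J\in\fa+\fy$, which proves (c).
\end{proof}

\subsection{The main result}
Let $f$, $I$ and $\Sigma_r$ be as above.

\begin{thm}\label{main}
Let $M$ and $N$ be weight sequences, with $M$ non-quasianalytic and $M_j\leq C^jN_j$. The following are equivalent:
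\begin{enumerate}
\item[(i)] $f+I\,\imax^\infty_{Y,M}\subset f\circ\mathcal{R}_N$.
\item[(ii)] For each $u\in I\,\imax^\infty_{Y,M}$ there is $\Phi\in\mathcal{R}_N$ such that $f+u=f\circ\Phi$ and $\Phi-\Id$ is flat on $Y$.
\item[(iii)] For each $r\geq1$ and $A>0$ there is $C>0$ such that
\begin{equation}\label{crit}
H_M\big(A\dist(x,Y)\big)^r\leq h_N\big(C\dist(x,\Sigma_r)\big)\quad\text{for real }x\text{ near }0.
\end{equation}
\end{enumerate}
\end{thm}

Since $H_M\leq1$, only the values $r\leq r_0$ matter in (iii).

\begin{thm}\label{smooth}
One has $f+I\,\imax^\infty_Y\subset f\circ\mathcal{R}$ if and only if there is $s\geq1$ such that $\dist(x,\Sigma)\geq\dist(x,Y)^s$ for real $x$ near $0$.
\end{thm}

The implication (ii)$\Rightarrow$(i) is obvious. The next three subsections prove the remaining assertions.

\subsection{Proof of sufficiency}
Assume (iii). If $\Sigma=(\C^n,0)$, then \eqref{crit} forces $Y=(\R^n,0)$ and there is nothing to prove. Otherwise, apply theorem \ref{hyper} to $\Sigma_1,\ldots,\Sigma_{r_0}$, and let $g_r$ be the product of the first $r$ germs obtained. Put $g_0=1$, and $g_r=g_{r_0}$ for $r>r_0$. For $r\geq1$, the germ $g_r$ vanishes on $\Sigma_r$, is divisible by $g_{r-1}$, and satisfies $\dist(x,Z_{g_r})\geq c\dist(x,\Sigma_r)$.

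\begin{claim}
There are an integer $K$, vectors $\xi_{ir}$ with components in $\fy^{r-1}$, and germs $b_{il}\in\fy^{r_0}$, all real-analytic, such that for $1\leq i\leq p$
\begin{equation}\label{decomp}
u_i=\sum_{r=1}^{r_0}g_r^{-K}\xi_{ir}\cdot\nabla_xF+g_{r_0}^{-K}\sum_{l=1}^pb_{il}u_l.
\end{equation}
\end{claim}

Let us admit this for a moment. By lemma \ref{flat}(a) and \eqref{crit}, a product of $r$ elements of $\imax^\infty_{Y,M}$ is bounded by $Ch_N(C\dist(x,Z_{g_r}))$. Lemma \ref{divis} therefore gives
\begin{equation}\label{powers}
(\imax^\infty_{Y,M})^r\subset g_r^K\,\imax^\infty_{Y,N}.
\end{equation}
Let $u=\sum v_iu_i$ with $v_i\in\imax^\infty_{Y,M}$. Put $f_t=f+tu$ and $E(x,t)=(\nabla_xF)(x,tv(x))$. Let $\mathcal{F}$ be the set of functions of $(x,t)$, of the class defined by $N$ near $\{0\}\times[0,1]$, that are flat on $Y\times[0,1]$.

Substitute $y=tv(x)$ in \eqref{decomp} and multiply by some $w\in\imax^\infty_{Y,M}$. By \eqref{powers}, the functions $wg_r^{-K}\xi_{ir}(x,tv)$ and $B_{il}=g_{r_0}^{-K}b_{il}(x,tv)$ extend to elements of $\mathcal{F}$. The matrix $\Id-(B_{il})$ is the identity for $x=0$, so it is invertible. Hence each $wu_i$ is a linear combination of the components of $E$ with coefficients in $\mathcal{F}$. Applying this to the $v_i$ and to their first derivatives, we obtain
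\begin{equation*}
u=\Xi_0\cdot E,\qquad\nabla f_t=E+t\sum_iu_i\nabla v_i=(\Id+S)E,
\end{equation*}
where the entries of $\Xi_0$ and $S$ belong to $\mathcal{F}$. Thus $\partial f_t/\partial t=\Xi\cdot\nabla f_t$ for a vector field $\Xi$ with components in $\mathcal{F}$.

Since $\Xi(0,t)=0$, the flow $\phi_t$ of $-\Xi$ is defined near $0$ for $0\leq t\leq1$. It belongs to $\mathcal{R}_N$ and satisfies $f_t\circ\phi_t=f$. The flatness of $\Xi$ implies that $\phi_t-\Id$ is flat on $Y$. So $\Phi=\phi_1^{-1}$ satisfies (ii).

We now prove the claim. We show by induction on $r\geq0$ that, for some $K$,
\begin{equation*}
u_i=\sum_{j=1}^rg_j^{-K}\xi_{ij}\cdot\nabla_xF+g_r^{-K}b_i,\qquad b_i\in\fc\cap\fy^r,
\end{equation*}
with the components of $\xi_{ij}$ in $\fy^{j-1}$. For $r=0$, take $b_i=u_i$. By lemma \ref{algebra}(c), the coherent sheaf $((\fc\cap\fy^r)+\fy^{r+1})/(\fy^r\fa+\fy^{r+1})$ is supported in $\Sigma_{r+1}\times\{0\}$. By the Nullstellensatz, a power $g_{r+1}^L$ annihilates it. So $g_{r+1}^Lb_i=\xi\cdot\nabla_xF+b'_i$, where the components of $\xi$ lie in $\fy^r$ and $b'_i\in\fc\cap\fy^{r+1}$. Taking real parts, we may assume these germs real. Since $g_r$ divides $g_{r+1}$, increasing $K$ completes the induction. For $r=2r_0-1$, lemma \ref{algebra}(b) gives $b_i\in\fy^{r_0}\fc$. Collecting the terms with denominator $g_{r_0}^K$ yields \eqref{decomp}.

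Under the hypothesis of theorem \ref{smooth}, we have $\dist(x,Z_{g_r})\geq c\dist(x,Y)^s$. Each derivative of an element of $\imax^\infty_Y$ is then $O(\dist(x,Z_{g_r})^q)$ for every $q$. With \eqref{inverse}, this gives $\imax^\infty_Y\subset g_r^K\imax^\infty_Y$, and the rest of the argument is unchanged. \qed

\subsection{Perturbations whose jets stay away from those of $f$}
The \emph{Hilbert-Samuel function} of an ideal $\mathfrak{b}$ of $\C\{\zeta\}$ is $l\mapsto\dim\C\{\zeta\}/(\mathfrak{b}+\langle\zeta\rangle^l)$. The following fact is a consequence of the semicontinuity of the diagram of initial exponents; see Bierstone and Milman \cite{BM}. We recall the argument.

\begin{lem}\label{HS}
Let $a_1(\zeta,z),\ldots,a_q(\zeta,z)$ be holomorphic near the origin. As $z$ ranges over a small neighborhood of $0$, the ideals $\mathfrak{b}_z=\langle a_1(\cdot,z),\ldots,a_q(\cdot,z)\rangle$ have only finitely many Hilbert-Samuel functions.
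\end{lem}

\begin{proof}
Let $W$ be an irreducible analytic subset of a ball in the $z$-space, and $R$ the integral domain of restrictions of holomorphic functions to $W$. Order the monomials in $\zeta$ by degree, then lexicographically. Consider the set of initial exponents of the ideal generated by the $a_i$ in $R[[\zeta]]$. By Dickson's lemma, it is generated by the initial exponents of finitely many elements. At a point $z\in W$ where none of their initial coefficients vanishes, all these exponents occur in $\mathfrak{b}_z$. For every $l$, the dimension of $\mathfrak{b}_z$ modulo $\langle\zeta\rangle^l$ is then at least the rank computed over the fraction field of $R$, and it cannot exceed that rank. So the Hilbert-Samuel function is constant outside a proper analytic subset of $W$. We conclude by induction on $\dim W$, shrinking the ball at each step.
\end{proof}

Put $\mathcal{P}_l=\C[\zeta_1,\ldots,\zeta_n]/\langle\zeta\rangle^l$, with any norm. For $h$ holomorphic near $z$, let $j^k_zh$ be the class of $h(z+\zeta)$ in $\mathcal{P}_{k+1}$. Given $k$, $\varepsilon$ and an integer $b\geq1$, let $\mathcal{G}_b$ be the compact set of polynomial maps $\phi:\C^n\to\C^n$ of degree at most $k$, with coefficients bounded by $b$, such that $|\phi(0)|\leq\varepsilon$ and $|\det\phi'(0)|\geq1/b$.

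\begin{prop}\label{far}
Suppose that $\Sigma_r\neq\{0\}$. There are integers $k,K\geq1$, a number $\varepsilon>0$ and constants $c_b>0$ with the following property. Let $b\geq1$ and $0<t\leq1$, let $x$ be near $0$, and let $\rho>0$ be small with $\dist(x,\Sigma_r)\leq\rho$. Then there are $z\in\C^n$ with $|z-x|\leq2\rho$ and real polynomials $P_1,\ldots,P_p$ such that
\begin{equation*}
\Big\|j^k_z\Big(f+\sum_iP_iu_i\Big)-j^k_0(f\circ\phi)\Big\|\geq c_b\,\rho^Kt^r\quad\text{for all }\phi\in\mathcal{G}_b.
\end{equation*}
The degrees and coefficients of the $P_i/t$ are bounded independently of $b,t,x,\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $k$ and $\varepsilon$.} Let $L_l(h,z)$ be the matrix of the map
\begin{equation*}
\mathcal{P}_l^n\to\mathcal{P}_l,\qquad\xi\mapsto\xi\cdot\nabla h(z+\zeta).
\end{equation*}
It depends linearly on $j^l_zh$. Let $\varrho_l(z)$ be the rank of $L_l(f,z)$. By lemma \ref{HS}, only finitely many sequences $(\varrho_l(z))_{l\geq1}$ occur for $z$ near $0$. For each such sequence $(\varrho_l)$, consider the ideal of $\C\{w\}$ generated by the minors of size $\varrho_l+1$ of $L_l(f,w)$, for all $l\geq1$. By Noetherianity, there is $m\geq2$ such that each of these ideals is generated by the minors with $l<m$.

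Introduce variables $y_{i\lambda}$, $1\leq i\leq p$, $1\leq\lambda\leq n$, and put
\begin{equation*}
G_z(\zeta,y)=f(z+\zeta)+\sum_{i,\lambda}y_{i\lambda}\,\zeta_\lambda^{2m}u_i(z+\zeta).
\end{equation*}
In $\C\{\zeta,y\}$, let $\fa_z=\langle\nabla_\zeta G_z\rangle+\langle y\rangle^r$ and $\fc_z=\fa_z+\langle\nabla_yG_z\rangle$. By lemma \ref{HS}, there is $k\geq m$ such that the Hilbert-Samuel functions of $\fa_z$ and $\fc_z$ coincide as soon as they agree up to $k$. By Krull's intersection theorem, we then have
\begin{equation}\label{krull}
\fc_z\subset\fa_z+\langle\zeta\rangle^k\ \Longrightarrow\ \fc_z=\fa_z.
\end{equation}

Write $[L]_i$ for the largest modulus of the minors of size $i$ of a matrix $L$, or $0$ if there is none. Choose $\varepsilon$ so that the above holds for $|z|\leq\varepsilon$, that $\Sigma_r$ has no isolated point in this ball, and that
\begin{equation}\label{minors}
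[L_k(f,w)]_{\varrho_k(z)+1}\leq C\sum_{l<m}[L_l(f,w)]_{\varrho_l(z)+1}\quad\text{for }|z|,|w|\leq\varepsilon.
\end{equation}
This is possible by the choice of $m$, and because $\Sigma_r\neq\{0\}$.

\smallskip
\emph{Step 2: an obstruction.} Let $U_{z,1},\ldots,U_{z,\nu}$ enumerate the functions
\begin{equation*}
X\mapsto X^J\big((X_\lambda-z_\lambda)(X_\lambda-\bar z_\lambda)\big)^mu_i(X),\qquad|J|\leq k,\quad1\leq\lambda\leq n,\quad1\leq i\leq p.
\end{equation*}
Each is a real polynomial times some $u_i$, and vanishes to order at least $m$ at $z$. Put $f_{z,q}=f+\sum_\alpha q_\alpha U_{z,\alpha}$. For each $\alpha$, adjoin to $L_k(f_{z,q},z)$ the column given by the class of $U_{z,\alpha}(z+\zeta)$ in $\mathcal{P}_k$. The minors of size $\varrho_k(z)+1$ of these augmented matrices are polynomials $\Pi(q)$ of bounded degree. Let $\Theta(z)$ be the largest modulus of their coefficients of degree less than $r$. The function $\Theta$ is subanalytic. We show that
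\begin{equation}\label{positive}
\Theta(z)>0\quad\text{for }z\in\Sigma_r,\ |z|\leq\varepsilon.
\end{equation}

Suppose that $\Theta(z)=0$. An invertible submatrix of $L_k(f,z)$ of size $\varrho_k(z)$ gives a submatrix of $L_k(f_{z,q},z)$ that is invertible over $\C\{q\}$. By Cramer's rule, each adjoined column is, modulo $\langle q\rangle^r$, a combination of the columns of $L_k(f_{z,q},z)$ with coefficients in $\C\{q\}$.

Now $((X_\lambda-z_\lambda)(X_\lambda-\bar z_\lambda))^m$ divides $(X_\lambda-z_\lambda)^{2m}$ in the local ring at $z$. So the $k$-jet of $\zeta_\lambda^{2m}u_i(z+\zeta)$ is a complex linear combination of the $j^k_zU_{z,\alpha}$. In particular $G_z\equiv f_{z,q(y)}(z+\zeta)$ modulo $\langle\zeta\rangle^{k+1}$, for a complex linear map $q(y)$. Substituting $q=q(y)$, we obtain $\fc_z\subset\fa_z+\langle\zeta\rangle^k$. Hence $\fc_z=\fa_z$ by \eqref{krull}, and this equality persists at nearby points. At a point $z'\neq z$, the functions $(X_\lambda-z_\lambda)^{2m}u_i$ generate the same ideal as the $u_i$. By lemma \ref{algebra}(a), a punctured neighborhood of $z$ misses $\Sigma_r$. Since $\Sigma_r$ has no isolated point, this proves \eqref{positive}.

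\smallskip
\emph{Step 3: a lower bound.} Fix $b$. For $|z|\leq\varepsilon$ and $0<t\leq1$, put
\begin{equation*}
\eta=\max_{q\in[0,t]^\nu}\ \min_{\phi\in\mathcal{G}_b}\|j^k_zf_{z,q}-j^k_0(f\circ\phi)\|.
\end{equation*}
We show that
\begin{equation}\label{lower}
\Theta(z)\,t^r\leq C\eta.
\end{equation}
In this step, constants may depend on $b$, but not on $z$, $t$ or $q$. By definable choice, select a minimizer $\phi=\phi_{z,q}$ depending subanalytically on $(z,q)$. Write
\begin{equation}\label{error}
j^k_zf_{z,q}=j^k_0(f\circ\phi)+\epsilon,\qquad\|\epsilon\|\leq\eta,\qquad w=\phi(0).
\end{equation}

For $l\leq k$, we have $L_l(f\circ\phi,0)=L_l(f_{z,q},z)+O(\eta)$. By the chain rule, $L_l(f\circ\phi,0)$ is obtained from $L_l(f,w)$ by multiplication on both sides by matrices that are bounded together with their inverses. For $l<m$, the matrix $L_l(f_{z,q},z)=L_l(f,z)$ has rank $\varrho_l(z)$. The Cauchy-Binet formula therefore gives $[L_l(f,w)]_{\varrho_l(z)+1}\leq C\eta$ for $l<m$. By \eqref{minors}, the same holds for $l=k$. Transferring back, we get
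\begin{equation}\label{nearflat}
[L_k(f_{z,q},z)]_{\varrho_k(z)+1}\leq C\eta.
\end{equation}

Fix $\alpha$, and let a dot denote differentiation in $q_\alpha$. Each segment of $[0,t]^\nu$ parallel to the $q_\alpha$-axis splits into a uniformly bounded number of intervals on which the real coordinates of $\phi$ and $\epsilon$ are $C^1$ and monotone. Hence
\begin{equation}\label{variation}
\int_0^t\|\dot\phi\|\,dq_\alpha\leq C,\qquad\int_0^t\|\dot\epsilon\|\,dq_\alpha\leq C\eta.
\end{equation}
Differentiate \eqref{error}, and put $\xi=(\phi')^{-1}\dot\phi\in\mathcal{P}_k^n$, so that $\|\xi\|\leq C\|\dot\phi\|$. In $\mathcal{P}_k$ we obtain
\begin{equation*}
U_{z,\alpha}(z+\zeta)=L_k(f\circ\phi,0)\xi+\dot\epsilon=L_k(f_{z,q},z)\xi+O\big(\eta\|\dot\phi\|+\|\dot\epsilon\|\big).
\end{equation*}
By multilinearity and \eqref{nearflat}, each minor $\Pi$ attached to $\alpha$ satisfies
\begin{equation*}
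|\Pi(q)|\leq C\big(\eta+\eta\|\dot\phi\|+\|\dot\epsilon\|\big)
\end{equation*}
almost everywhere. By \eqref{variation}, the mean of $|\Pi|$ over $[0,t]^\nu$ is at most $C\eta/t$. All norms are equivalent on polynomials of bounded degree, so the coefficients of $\Pi$ of degree $j$ are at most $C\eta t^{-j-1}$. Taking $j\leq r-1$ gives \eqref{lower}.

\smallskip
\emph{Step 4: conclusion.} For $0<\rho\leq\varepsilon/2$, put
\begin{equation*}
\Theta^*(\rho)=\inf_{z_0\in\Sigma_r,\ |z_0|\leq\varepsilon/2}\ \sup\{\Theta(z):z\in\Sigma_r,\ |z-z_0|\leq\rho\}.
\end{equation*}
The compact set over which $z_0$ ranges has a finite $\rho$-net, so \eqref{positive} gives $\Theta^*(\rho)>0$. Since $\Theta^*$ is subanalytic, there is $K$ such that $\Theta^*(\rho)>\rho^K$ for small $\rho$. Given $x$, take for $z_0$ a nearest point of $\Sigma_r$. Choose $z\in\Sigma_r$ with $|z-z_0|\leq\rho$ and $\Theta(z)\geq\rho^K$. Finally, choose $q$ realizing the maximum $\eta$, and write $f_{z,q}=f+\sum P_iu_i$. The proposition follows from \eqref{lower}.
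\end{proof}

\subsection{Proof of necessity}
Suppose that \eqref{crit} fails for some $r$ and $A$. Then $\Sigma_r\neq\{0\}$, since $H_M(A\dist(x,Y))^r\leq h_M(A|x|)\leq h_N(C|x|)$. There are real points $x_j\to0$ such that, with $d_j=\dist(x_j,Y)$ and $t_j=H_M(Ad_j)$,
\begin{equation*}
t_j^r>h_N\big(j\dist(x_j,\Sigma_r)\big).
\end{equation*}
In particular $0<d_j\leq|x_j|$. Passing to a subsequence, we may assume $|x_{j+1}|<|x_j|/4$, so that the balls $B(x_j,d_j/2)$ are disjoint. Let $\rho_j=\dist(x_j,\Sigma_r)$ if this is positive, and let $\rho_j>0$ be very small otherwise. Then
\begin{equation}\label{fail}
\rho_j\to0,\qquad\dist(x_j,\Sigma_r)\leq\rho_j,\qquad t_j^r>h_N(j\rho_j).
\end{equation}

Let $(b_j)$ take every positive integer value infinitely often. For large $j$, apply proposition \ref{far} to $(b_j,t_j,x_j,\rho_j)$, obtaining $z_j$ and polynomials $P_{ij}$. Let $\chi_j$ be given by lemma \ref{flat}(b) with $d=d_j$, and put
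\begin{equation*}
v_i(x)=\sum_j\chi_j(x-x_j)\,\frac{P_{ij}(x)}{t_j},\qquad u=\sum_iv_iu_i.
\end{equation*}
The terms of $v_i$ have disjoint supports, which miss $Y$, and satisfy uniform $\mathcal{C}_{n,M}$ estimates. Each derivative of the $j$-th term is $O(d_j)$, because it is uniformly Lipschitz and supported in $B(x_j,d_j/2)$. So $v_i$ is smooth and flat at $0$, and $v_i\in\imax^\infty_{Y,M}$. Near $x_j$ we have $u=\sum_iP_{ij}u_i$.

Assume that $f+u=f\circ\Phi$ with $\Phi\in\mathcal{R}_N$. Let $\kappa>0$ be a small constant, independent of $j$. Choose $\ell=\ell_j$ with $h_N(3\rho_j/\kappa)=(3\rho_j/\kappa)^\ell N_\ell$. Such an index exists because $N_\ell^{1/\ell}\to\infty$, and it tends to infinity with $j$. Put $\sigma_j=\kappa N_\ell^{-1/\ell}$. Since $h_N\leq1\leq N_\ell$, we have $3\rho_j\leq\sigma_j\leq\kappa$.

Let $T_j$ be the Taylor polynomial of $\Phi$ at $x_j$ of degree $\ell$. Log-convexity gives $N_i\sigma_j^i\leq\kappa^i$ for $i\leq\ell$. Also $N_i\leq C^iN_{i-a}$ for $a\leq\min(i,k+1)$. Hence, if $\kappa$ is small enough, the derivatives of $T_j$ of order at most $k+1$ are bounded on the complex ball $B(x_j,\sigma_j)$, uniformly in $j$. Moreover $|T_j-\Phi(x_j)|\leq C\kappa$ there. The function
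\begin{equation*}
R_j=f+\sum_iP_{ij}u_i-f\circ T_j
\end{equation*}
is thus holomorphic and uniformly bounded on that ball. It vanishes to order at least $\ell$ at $x_j$. By the Schwarz lemma, $|R_j|\leq C(3\rho_j/\sigma_j)^\ell=Ch_N(3\rho_j/\kappa)$ on $B(x_j,3\rho_j)$. Cauchy's estimates and repeated use of \eqref{shift} then give
\begin{equation*}
\|j^k_{z_j}R_j\|\leq C\rho_j^{-k}h_N(3\rho_j/\kappa)\leq C\rho_j^{K+1}h_N(C\rho_j).
\end{equation*}

Let $\phi_j(\zeta)$ be the Taylor polynomial of degree $k$ of $T_j(z_j+\zeta)$. Its coefficients are bounded, $\phi_j(0)\to0$, and $\phi_j'(0)\to\Phi'(0)$. So $\phi_j\in\mathcal{G}_b$ for some fixed $b$ and all large $j$. For the infinitely many $j$ with $b_j=b$, proposition \ref{far} and \eqref{fail} yield
\begin{equation*}
c_b\,\rho_j^Kh_N(j\rho_j)\leq C\rho_j^{K+1}h_N(C\rho_j).
\end{equation*}
This is impossible for large $j$. Hence (i) fails, and theorem \ref{main} is proved.

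Suppose finally that the inequality of theorem \ref{smooth} fails for every $s$. Then $\Sigma\neq\{0\}$, and we can choose the $x_j$ with $\dist(x_j,\Sigma)<d_j^{\,j^2}$. Take $r=r_0$, $\rho_j=d_j^{\,j^2}$ and $t_j=d_j^{\,j}$. Let $\chi_j(x)=t_j\chi(x/d_j)$, where $\chi$ is a fixed smooth function supported in $B(0,1/2)$ and equal to $1$ near $0$. The same formulas define $u\in I\,\imax^\infty_Y$. If $f+u=f\circ\Phi$ with $\Phi\in\mathcal{R}$, let $T_j$ be the Taylor polynomial of $\Phi$ at $x_j$ of degree $k+K$. Then $R_j$ is uniformly bounded on a complex ball of fixed radius and vanishes to order at least $k+K+1$ at $x_j$. So $\|j^k_{z_j}R_j\|\leq C\rho_j^{K+1}$. As before, we get $t_j^r\leq C\rho_j$ for infinitely many $j$, which is false. This proves theorem \ref{smooth}. \qed

\begin{rem}
The hypothesis $M_j\leq C^jN_j$ is itself necessary for (i), unless $I=0$ or $Y=(\R^n,0)$. Indeed, suppose $u_1\neq0$ and pick $x_j\to0$ outside $Y\cup Z_{u_1}$, spaced as above. There is a real $\vartheta\in\mathcal{C}_{1,M}$ with $|\vartheta^{(l)}(0)|\geq l!M_l$ for all $l$; see \cite{T08}. View it as a function of the first coordinate, and put $v(x)=\sum_j\chi_j(x-x_j)\vartheta(x-x_j)$, with $\chi_j$ from lemma \ref{flat}(b). Then $v\in\imax^\infty_{Y,M}$, and (i) forces $vu_1\in\mathcal{C}_{n,N}$. Looking near $x_j$ for large $j$, we find $\vartheta\in\mathcal{C}_{1,N}$, which gives the inequality.
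\end{rem}

\subsection{The particular case of moderate growth}
Under moderate growth, a single set suffices.

\begin{cor}\label{moderate}
In theorem \ref{main}, assume that $N$ has moderate growth. Then \eqref{deter} holds if and only if, for each $A>0$, there is $C>0$ such that
\begin{equation*}
H_M\big(A\dist(x,Y)\big)\leq h_N\big(C\dist(x,\Sigma)\big)\quad\text{for real }x\text{ near }0.
\end{equation*}
\end{cor}

\begin{proof}
This inequality implies \eqref{crit}, since $H_M\leq1$ and $\Sigma_r\subset\Sigma$. Conversely, moderate growth gives $N_{r_0j}\leq C^{r_0j}N_j^{r_0}$, hence $h_N(t)\leq h_N(Ct)^{r_0}$. Apply \eqref{crit} with $r=r_0$.
\end{proof}

For $M_j=j!^\alpha$, both $\log(1/h_M(t))$ and $\ell(t)$ are comparable to $t^{-1/\alpha}$. So the corollary gives the criterion \eqref{gevrey}.

Let us recover theorem 2 of \cite{T07}, with $\Delta_f$ in place of $Z_g$. Let $I=\int\langle\psi\rangle$ and $f\in I$. The ideal $\mathcal{K}_f$ annihilates $\langle\psi\rangle/\langle\nabla f\rangle$. So at a point $z\notin\Delta_f$, the $u_i$ and their first derivatives lie in $\langle\nabla f\rangle$. Then $\nabla_xF=(\Id+S)\nabla f$ with $S=0$ for $y=0$, and $\fa=\fc$ at $(z,0)$. Thus
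\begin{equation*}
\Sigma\subset\Delta_f\cup\{0\}\subset Z_g\cup\{0\}\quad\text{for every }g\in\mathcal{K}_f.
\end{equation*}
The functions $\theta$ of \cite{T07} are increasing and satisfy $\theta(t)\leq Ct$, as well as $\theta(\lambda t)\leq\lambda^s\theta(t)$ for some $s$ and all $\lambda\geq1$. By subsection 1.2 of \cite{T07}, the sequence $N=M^{(\theta)}$ has moderate growth and satisfies $M_j\leq C^jN_j$ and $h_M(ct)\leq h_N(\theta(t))$. Hence $H_M(At)\leq h_N(C\theta(t))$. The inequality $\dist(x,\Delta_f)\geq\theta(\dist(x,Y))$ therefore implies the condition of corollary \ref{moderate}.

\subsection{Examples}

\begin{exam}\label{scales}
Let $Y$ be subanalytic. If $\Sigma\cap\R^n\not\subset Y$, determinacy fails in every class. Otherwise, let $s_r$ be the smallest number $s\geq1$ such that $\dist(x,\Sigma_r)\geq c\dist(x,Y)^s$, and put $s=s_{r_0}$. These exponents are rational. When $s_r>1$, the two sides are comparable along an arc outside $Y$ \cite{BR}. When $s_r=1$, inequality \eqref{crit} is automatic. So \eqref{deter} holds if and only if, for every $r$,
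\begin{equation*}
H_M(t)^r\leq h_N(Ct^{s_r})\quad\text{for some }C\text{ and all small }t.
\end{equation*}
In each of the following scales, $M$ has parameter $\alpha$ and $N$ has parameter $\beta\geq\alpha$.

(a) For $M_j=j!^\alpha$, the condition is $\beta\geq s\alpha$.

(b) Let $\mu_j=\log^\alpha(e+j)$ with $\alpha>1$. Then $\tau_\ell$ is comparable to $(\log\ell)^{1-\alpha}$. Hence $\log\log(1/H_M(t))$ is comparable to $t^{-1/(\alpha-1)}$, while $\log\log(1/h_N(t))$ is comparable to $t^{-1/\beta}$. The condition is $\beta\geq\max(\alpha,s(\alpha-1))$. In particular, no regularity is lost when $s(\alpha-1)\leq\alpha$.

(c) Let $M_j=\exp(\alpha j^2)$, which does not have moderate growth. With $\lambda=\log(1/t)$, we have $\log h_M(t)=-\lambda^2/(4\alpha)+O(1)$ and $\ell(t)=O(\lambda)$. The condition is $\beta\geq\alpha\max_r(s_r^2/r)$.
\end{exam}

\begin{exam}
Let $d\geq2$ be an integer, $Q=x_2^2+x_3^{2d}$, $f=x_1^2(x_1+Q)$, $\psi=x_1$ and $Y=\{0\}$. Here $I=\langle x_1^2\rangle$ and $F=f+yx_1^2$. If $(z_2,z_3)\neq0$, the derivatives of $F$ in $x_2$ and $x_3$ show that $x_1^2\in\fa$ at $(z,0)$. If $z=(z_1,0,0)\neq0$, then $\nabla f(z)\neq0$. So $\Sigma=\{0\}$, and \eqref{deter} holds with $N=M$ for every non-quasianalytic weight sequence $M$.

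On the other hand, $\mathcal{K}_f=\langle3x_1+2Q,\,x_1x_2,\,x_1x_3^{2d-1}\rangle$ vanishes on the curve $(0,it^d,t)$. In the Gevrey scale, a separation inequality for $Z_g$ or $\Delta_f$ therefore cannot give better than $\beta=d\alpha$.
\end{exam}

\begin{exam}
Let $d\geq2$ be an integer, $Q=x_1^2+x_2^{2d}$, $f=Q^2$, $I=\langle\nabla f\rangle$ and $Y=\{0\}$. Every $u\in I\,\imax^\infty_{Y,M}$ is of the form $\xi\cdot\nabla f$ with $\xi$ in the same class, and $\Sigma_1=\{0\}$. Away from the origin, $I$ is generated by $Q$, so we may take $F=Q^2+yQ$ and $\fa=\langle2Q+y\rangle$. At the zeros of $Q$ we have $Q\notin\fa+\fy^2$. Hence $\Sigma_2=\Sigma=Z_Q$, $s_1=1$ and $s_2=d$.

In the Gevrey scale, \eqref{deter} holds exactly for $\beta\geq d\alpha$. This loss comes entirely from a second order obstruction. In the scale (c) of example \ref{scales}, the condition is $\beta\geq\alpha d^2/2$. If $I$ is replaced by $\mathcal{O}_2$, then $\Sigma$ is unchanged but $\Sigma_1=Z_Q$, and the condition becomes $\beta\geq\alpha d^2$. Thus, without moderate growth, the set $\Sigma$ alone does not determine the loss of regularity.
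\end{exam}

\end{document}
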